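# One Brownian motion suffices: exponential mixing for the damped hyperviscous Burgers equation on the line

Claude

*Autonomous unpublished manuscript*

**Abstract.** The white-forced damped hyperviscous Burgers equation on $\mathbb R$ is known to mix polynomially when sufficiently many directions are forced and the force is regular and decays at infinity. We prove that the rate is exponential, with a spectral gap, and we remove the regularity and decay assumptions. We also reduce the number of forced directions to one. A single Brownian motion with spatial profile $(1+x^2)^{-1/3}$ gives exponential mixing for every positive damping, every nonzero amplitude and every deterministic force in $L^2$. If the deterministic force is below an explicit threshold, the profile can be supported in an arbitrarily short interval.

## 1. Introduction

Let $H=L^2(\mathbb R)$, with norm $\|\cdot\|$ and inner product $(\cdot,\cdot)$. We study

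$$du+(Au+uu_x)\,dt=h\,dt+Q\,dW,\qquad A=a+\partial_x^4,\qquad x\in\mathbb R. \tag{1.1}$$

Here $a>0$, $h\in H$, $W=(\beta_j)_{j\ge1}$ is a sequence of independent Brownian motions, and $Q:\ell^2\to H$ is Hilbert–Schmidt. Thus $QW=\sum_jq_j\beta_j$, where $\sum_j\|q_j\|^2<\infty$ and each $q_j$ lies in $\operatorname{Ran}Q$.

We write $P_t$ for the Markov semigroup and $P_t(u_0,\cdot)$ for the law of $u(t)$. For a Banach space $X$, put $\|\varphi\|_{L(X)}=\sup|\varphi|+\operatorname{Lip}\varphi$, and let $\|\cdot\|^*_{L(X)}$ be the dual-Lipschitz norm. We also write $\langle x\rangle=(1+x^2)^{1/2}$.

### 1.1. Previous results

Gao [3, Theorem 1.1] takes $q_j=b_je_j$, with $(e_j)$ an orthonormal basis of $H$. With $\varpi(x)=\ln(2+x^2)$, he assumes

$$\varpi h\in H,\qquad \sum_j|(h,e_j)|\,\|e_j\|_{H^3}<\infty,\qquad \sum_jb_j^2\big(\|\varpi e_j\|^2+\|e_j\|_{H^3}^2\big)<\infty. \tag{1.2}$$

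He proves that if $b_1,\dots,b_N\neq0$ for a sufficiently large $N$, then there is a unique stationary measure $\mu$ on $H^1$, and for every $p>1$,

$$\|P_t(u_0,\cdot)-\mu\|^*_{L(H^1)}\le C_p\big(1+\|u_0\|_{H^1}^2+\|u_0\|^{14/3}\big)(1+t)^{-p}. \tag{1.3}$$

Gao and Li [4] treat $L^2$ initial data, other fluxes and other orders of dissipation. They too obtain polynomial rates, under weighted assumptions and with many forced directions. To my knowledge these are the best results for (1.1).

For other white-forced equations on unbounded domains, Nersesyan and Zhao proved exponential mixing for the Ginzburg–Landau equation [13] and polynomial mixing for the damped Navier–Stokes system [14]. Zhao [18] proved polynomial mixing for Navier–Stokes flow in a pipe, and needs no weights when all directions are forced. These results also require many forced directions. Exponential mixing under highly degenerate white noise is known on compact domains; see [5, 6, 11].

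### 1.2. Main result

Call $g\in\bigcap_kH^k$ an **admissible profile** if it is positive on a nonempty open interval $I\subseteq\mathbb R$, vanishes outside $I$, and has the following property. Fix $x_0\in I$ and put $Y(x)=\int_{x_0}^xds/g(s)$. There are a constant $C$ and a function $r:I\to(0,\infty)$ such that, for each $x\in I$:

- $g(x)(1+|Y(x)|)\le Cr(x)$;
- the germ of $g$ at $x$ extends holomorphically to the disc $|z-x|<r(x)$, and $|g(z)|\le Cg(x)$ there.

Examples are $\langle x\rangle^{-\alpha}$ for $\alpha>1/2$, the Gaussian $e^{-x^2}$, and the bump $e^{-1/(1-x^2)}\mathbf 1_{|x|<1}$ (see §5.2). The class is invariant under translations and dilations.

**Theorem 1.** *Let $a>0$ and $h\in H$. Assume one of the following.*

**(A)** *$q_j=b_je_j$, where $(e_j)$ is any orthonormal basis of $H$, the sequence $b$ lies in a compact set $\mathcal B\subset\ell^2$, and $b_1,\dots,b_N\ne0$. Here $N$ is a sufficiently large integer depending only on $a$, $h$, $(e_j)$ and $\mathcal B$.*

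**(B)** *$\langle x\rangle^{-\alpha}\in\operatorname{Ran}Q$ for some $\alpha\in(\frac12,1)$.*

**(C)** *$\operatorname{Ran}Q$ contains an admissible profile, and $\operatorname{dist}(h,\operatorname{Ran}Q)<a^{13/8}$.*

*Then (1.1) has a unique stationary probability measure $\mu$ on $H$, and $\mu(H^2)=1$. There are $C,\gamma>0$ such that*

$$\|P_t(u_0,\cdot)-\mu\|^*_{L(H^2)}\le C(1+\|u_0\|)e^{-\gamma t}\qquad(u_0\in H,\ t>0). \tag{1.4}$$

*Moreover, $P_t$ has a spectral gap. For a suitable $\eta>0$, put*

$$V(u)=e^{\eta\|u\|^2},\qquad[\varphi]=\sup_{u\ne u'}\frac{|\varphi(u)-\varphi(u')|}{\max(V(u),V(u'))\,\|u-u'\|}.$$

*Then, whenever $[\varphi]<\infty$,*

$$[P_t\varphi]\le Ce^{-\gamma t}[\varphi]\qquad(t\ge0). \tag{1.5}$$

Case (A) contains Gao's theorem. Indeed, Rellich's theorem gives $\|\varpi e_j\|^2+\|e_j\|^2_{H^3}\to\infty$, so a bound on the last sum in (1.2) confines $b$ to a compact subset of $\ell^2$. Compared with (1.3), the rate is exponential, the metric is stronger, the initial datum need only be in $L^2$, and all three conditions in (1.2) are removed. Taking $\mathcal B=\{b\}$ covers every $b\in\ell^2$ with no zero entry.

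Case (B) includes

$$du+(au+u_{xxxx}+uu_x)\,dt=h\,dt+b\,(1+x^2)^{-1/3}\,d\beta$$

for all $a>0$, $b\neq0$ and $h\in L^2$. Thus $N=1$ suffices for a suitable $e_1$ that does not depend on the parameters. Arbitrary further independent noise may be added.

Case (C) shows, for example, that when $h=0$ one Brownian motion acting on an arbitrarily short interval mixes the dynamics on the whole line.

The constants come from a compactness argument and are not explicit. I do not know whether the restriction on $h$ in (C) is necessary, and I do not treat the other equations of [4].

### 1.3. Method

We derive a spectral gap from a gradient inequality, a Lyapunov function and accessibility, following Hairer–Mattingly [6] and Hairer–Mattingly–Scheutzow [7]. The gradient inequality uses only approximate controllability of the linearized equation, finite-dimensional Gaussian shifts and a separate treatment of large energies. These devices appear on tori in Lian–Liu–Lu [9] and Liu–Lu [11]. The criterion of [11] assumes that energy balls are compact in the norm used for coupling. Three further ingredients are needed here.

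1. We use weak compactness of balls in $H$ and bound the error caused by energy escaping to infinity (§3). This is a version of the energy method of Ball and Rosa [1, 15].
2. We show that one admissible profile controls the linearized equation (§5). Its Lie brackets become ordinary derivatives in the coordinate $Y$, where a Tauberian argument applies.
3. We show that adding a large multiple of $\langle x\rangle^{-\alpha}$ to any force $h$ makes the deterministic equation globally exponentially stable (§6).

## 2. Preliminaries

For $T>0$, put

$$\mathcal X=C([0,T];H),\qquad \mathcal Y=L^2(0,T;H^2)\cap H^1(0,T;H^{-2})\subset\mathcal X,\qquad \mathcal If(t)=\int_0^te^{-(t-s)A}f(s)\,ds.$$

The inequalities $\|r\|_\infty^2\le\|r\|\|r_x\|$ and $\|r_x\|^2\le\|r\|\|r_{xx}\|$, with Young's inequality, give

$$\Big|\int urr_x\Big|\le\|u\|\,\|r\|^{5/4}\|r_{xx}\|^{3/4}\le\|u\|^{8/5}\|r\|^2+\tfrac12\|r_{xx}\|^2. \tag{2.1}$$

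The Fourier transform gives, for $s\ge0$,

$$\|f_x\|_{H^{-2}}\le C\|f\|_{L^1},\qquad\|e^{-tA}f_x\|_{H^2}\le Ct^{-7/8}\|f\|_{L^1},\qquad\|e^{-tA}f\|_{H^s}\le C_st^{-s/4}\|f\|. \tag{2.2}$$

**Linear equations.** Let $u\in\mathcal X$, $\xi\in H$ and $f\in L^2(0,T;H^{-2})$. By (2.1) and Lions' theorem for coercive evolution equations [10, Ch. 3], the problem

$$\rho_t+A\rho+(u\rho)_x=f,\qquad\rho(0)=\xi$$

has a unique solution $\rho=J(u;\xi,f)\in\mathcal Y$. It satisfies $\|\rho\|_{\mathcal Y}\le C(\|\xi\|+\|f\|_{L^2H^{-2}})$, uniformly for $u$ in bounded sets. Applying this to differences shows that $J$ is Lipschitz on bounded sets. Likewise, the adjoint equation

$$p_t=Ap-up_x \tag{2.3}$$

has a unique solution $p\in\mathcal Y$ for each terminal value $p(T)\in H$, and

$$\big(J(u;0,f)(T),p(T)\big)=\int_0^T(f,p)\,dt. \tag{2.4}$$

**The nonlinear equation.** For $u_0\in H$ and $z\in\mathcal X$, let $u=\Phi(u_0,z)\in\mathcal X$ solve

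$$u(t)=e^{-tA}u_0+\mathcal I\big(h-\tfrac12(u^2)_x\big)(t)+z(t). \tag{2.5}$$

Local existence follows from (2.2) by contraction. The function $y=u-z$ solves

$$y_t+Ay+(zy)_x+yy_x=h-\tfrac12(z^2)_x.$$

Since $\int y^2y_x=0$, (2.1) bounds $y$ in $\mathcal Y$, so the solution is global. For two solutions $u,u'$, with $\bar u=(u+u')/2$, we have $y-y'=J(\bar u;u_0-u_0',-(\bar u(z-z'))_x)$. Hence the solution is unique and $\Phi$ is Lipschitz on bounded sets.

For $f\in L^2(0,T;H)$, the difference $r=\Phi(u_0+\xi,z+\mathcal If)-u$ solves $r_t+Ar+(ur)_x+rr_x=f$. By (2.1), both $r$ and $\rho=J(u;\xi,f)$ satisfy

$$\|r(t)\|,\ \|\rho(t)\|\le\Big(e^{-at}\|\xi\|+\int_0^t\|f\|\,ds\Big)\Gamma_t,\qquad\Gamma_t=\exp\int_0^t\|u\|^{8/5}ds. \tag{2.6}$$

The solution of (1.1) is $u=\Phi(u_0,z)$ with $z(t)=\int_0^te^{-(t-s)A}Q\,dW$, and it defines a Feller semigroup. We use the standard facts [2] that $z$ is a centered Gaussian element of $\mathcal X$ and that

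$$\mathbb E\|z\|_{\mathcal X}^2+\sup_{t\le T}\mathbb E\|z(t)\|_{H^2}^2\le C_T\|Q\|_{HS}^2. \tag{2.7}$$

In particular, $u\in L^2(0,T;H^2)$ and $u-QW\in H^1(0,T;H^{-2})$ almost surely.

**Lemma 2.** *Let $\|Q\|_{HS}^2\le\mathfrak b$ with $\mathfrak b>0$, and put $\eta=a/(8\mathfrak b)$. There are $C_0,c_0\ge1$, depending only on $a,\|h\|,\mathfrak b$, such that*

$$\big(\mathbb EV(u(t))^2\big)^{1/2}\le C_0V(u_0)^{\exp(-at)},\qquad\mathbb E\big[V(u(t))\Gamma_t^4\big]\le e^{4c_0t}V(u_0). \tag{2.8}$$

*Proof.* Put $K=\mathfrak b+2\|h\|^2/a$. Itô's formula gives

$$d\|u\|^2\le\big(K-\tfrac{3a}2\|u\|^2\big)dt+dM,\qquad d\langle M\rangle\le4\mathfrak b\|u\|^2dt,$$

with $M$ a local martingale. Hence, for every $C^1$ function $\theta$ with $0<\theta\le2\eta$,

$$\theta(t)\|u(t)\|^2-\theta(0)\|u_0\|^2+\int_0^t\big((a\theta-\theta')\|u\|^2-K\theta\big)ds\le\int_0^t\theta\,dM-\frac12\int_0^t\theta^2d\langle M\rangle.$$

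The exponential of the right side has mean at most one. The choice $\theta(s)=2\eta e^{-a(t-s)}$ gives the first bound. The choice $\theta=\eta$, with $4r^{8/5}\le a\eta r^2+C$, gives the second. ∎

We need two elementary properties of $[\,\cdot\,]$. Subdividing the segment from $0$ to $u$ gives

$$|\varphi(u)-\varphi(0)|\le[\varphi]\int_0^{\|u\|}e^{\eta r^2}dr\le C[\varphi]V(u). \tag{2.9}$$

Also, since $V$ is convex, every continuous $\psi:H\to\mathbb R$ satisfies

$$[\psi]\le\sup_{u\in H,\ \|\xi\|=1}\ \limsup_{\varepsilon\downarrow0}\frac{|\psi(u+\varepsilon\xi)-\psi(u)|}{\varepsilon V(u)}. \tag{2.10}$$

## 3. A gradient inequality from weak compactness

On the line, the linearized flow is not continuous from the weak topology to the norm topology. The next lemma bounds the discontinuity by a quantity that does not depend on the noise path or the control.

**Lemma 3.** *Let $u_0^n\rightharpoonup u_0$ and $\xi_n\rightharpoonup\xi$ weakly in $H$, with $\|u_0^n\|\le R$ and $\|\xi_n\|\le1$. Let $z_n\to z$ in $\mathcal X$, and let $f\in L^2(0,T;H)$. Put*

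$$u_n=\Phi(u_0^n,z_n),\quad u=\Phi(u_0,z),\quad\rho_n=J(u_n;\xi_n,f),\quad\rho=J(u;\xi,f).$$

*Then*

$$\limsup_n\|\rho_n(T)-\rho(T)\|\le\kappa(T,R):=\exp\big(-aT+R^{8/5}/a\big).$$

*Proof.* Since $\Phi$ and $J$ are Lipschitz on bounded sets, we may assume $z_n=z$. Then $r_n=u_n-u$ and $w_n=\rho_n-\rho$ are bounded in $\mathcal Y$, and

$$\partial_tr_n+Ar_n+r_n\partial_xr_n=-(ur_n)_x, \tag{3.1}$$

$$\partial_tw_n+Aw_n+(r_nw_n)_x=-(uw_n+\rho r_n)_x. \tag{3.2}$$

Their initial values tend weakly to zero. Expanding the squares gives $\limsup\|r_n(0)\|\le R$ and $\limsup\|w_n(0)\|\le1$.

By the Aubin–Lions lemma, $\mathcal Y$ embeds compactly in $L^2((0,T)\times(-k,k))$ for each $k$. Every weak limit point $(r,w)$ therefore solves (3.1)–(3.2) with zero initial data. Uniqueness gives $r=0$ and then $w=0$. Hence $r_n,w_n\to0$ in each of these local spaces.

For fixed $q\in\mathcal X$, and $v_n$ equal to $r_n$ or $w_n$,

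$$\|qv_n\|_{L^2_tL^1_x}\le\|q\|_{\mathcal X}\|v_n\|_{L^2((0,T)\times(-k,k))}+\|q\mathbf 1_{|x|>k}\|_{L^2_{t,x}}\|v_n\|_{\mathcal X}.$$

Let $n\to\infty$ and then $k\to\infty$. By (2.2), the right sides of (3.1) and (3.2) tend to zero in $L^2(0,T;H^{-2})$.

The energy identity for (3.1) now gives $\limsup\|r_n(t)\|\le Re^{-at}$ for every $t$. By the reverse Fatou lemma,

$$\limsup_n\int_0^T\|r_n\|^{8/5}dt\le R^{8/5}/a.$$

Finally, (3.2) gives $w_n=J(r_n;w_n(0),0)+o(1)$ in $\mathcal Y$. Apply (2.6) with coefficient $r_n$. ∎

For a linear subspace $E\subset H$, consider the following observability condition on the pair $(Q,E)$.

> **(O)** For every $T>0$ and $u_0\in H$, the solution $u$ of (1.1) almost surely has this property: the only solution $p\in\mathcal Y$ of (2.3) with $p(t)\perp E$ for all $t\in[0,T]$ is $p=0$.

The solution $p$ is not assumed to be adapted. Condition (O) is trivial if $E$ is dense. Write $\|\varphi\|_V=\sup|\varphi|/V$.

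**Proposition 4.** *Let $\mathcal K$ be a set of operators that is compact in Hilbert–Schmidt norm, and suppose $(Q,E)$ satisfies (O) for all $Q\in\mathcal K$. Take $\eta$ from Lemma 2 with $\mathfrak b=1+\max_{\mathcal K}\|Q\|_{HS}^2$. There are $T\ge a^{-1}\ln4$ and a finite-dimensional space $E_0\subset E$ with the following property. For every $Q\in\mathcal K$ with $E_0\subset\operatorname{Ran}Q$, there is $C_1>0$ such that*

$$[P_T\varphi]\le\tfrac12[\varphi]+C_1\|\varphi\|_V,\qquad[P_t\varphi]\le e^{4c_0t}[\varphi]\quad(t\ge0). \tag{3.3}$$

*Proof.* **Step 1: choice of $T$ and $R$.** Put $R^2=\frac2\eta(c_0T+\ln(2C_0))$. Since $R^{8/5}=O(T^{4/5})$, we can fix $T\ge a^{-1}\ln4$ such that $\kappa=\kappa(T,R)\le1/(4C_0)$.

We work with the $\sigma$-algebra generated by $W|_{[0,T]}$. For $k\in L^2(0,T;\ell^2)$, let $W(k)$ be its Wiener integral. An *elementary control* is a finite sum of terms

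$$F\big(W(k_1),\dots,W(k_l)\big)\,\theta(t)\,e,\qquad F\in C_b^1(\mathbb R^l),\quad\theta\in L^2(0,T),\quad e\in E.$$

We will find a finite set $\mathcal F$ of elementary controls such that, for all $Q\in\mathcal K$, $u_0\in H$ and $\|\xi\|\le1$, some $f\in\mathcal F$ satisfies

$$\mathbb E\big[V(u(T))\,\|J(u;\xi,f)(T)\|\big]\le\tfrac12V(u_0). \tag{3.4}$$

If $\|u_0\|\ge R$, then $f=0$ works. Indeed, by (2.6), (2.8) and Cauchy–Schwarz, the left side is at most $C_0e^{c_0T}V(u_0)^{1/2}\le\frac12V(u_0)$.

**Step 2: density.** Fix $Q$ and $u_0$. We claim that the variables $J(u;0,f)(T)$, with $f$ elementary, are dense in $L^2(\Omega;H)$. They belong to this space by (2.6) and (2.8).

Suppose $\pi\in L^2(\Omega;H)$ is orthogonal to all of them, and solve (2.3) pathwise with $p(T)=\pi$. By (2.4), the integrable variable

$$\int_0^T\theta(t)(p(t),e)\,dt=\big(\pi,J(u;0,\theta e)(T)\big)$$

has zero expectation against every $F(W(k_1),\dots,W(k_l))$. It therefore vanishes almost surely. Using countable dense sets of $\theta$ and $e$, we find that almost surely $p(t)\perp E$ for all $t$. By (O), $\pi=0$.

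**Step 3: finitely many controls suffice.** Give the closed balls $B_R,B_1\subset H$ their weak topologies. Then $\mathcal K\times B_R\times B_1$ is compact and metrizable. By Step 2, each of its points $(Q,u_0,\xi)$ has an elementary control $f$ with

$$\|J(u;\xi,f)(T)\|_{L^2(\Omega;H)}<\kappa.$$

With the same $f$, this norm is less than $2\kappa$ on a neighborhood of the point. Otherwise, take a sequence converging to the point along which the norm is at least $2\kappa$. By (2.7), the stochastic convolutions converge almost surely in $\mathcal X$ along a subsequence. Lemma 3 gives $\limsup\|\rho_n(T)-\rho(T)\|\le\kappa$ almost surely. These differences are bounded in $L^4(\Omega;H)$ by (2.6) and (2.8). Uniform integrability gives $\limsup\|\rho_n(T)-\rho(T)\|_{L^2(\Omega;H)}\le\kappa$, a contradiction.

Take a finite subcover, and let $\mathcal F$ consist of its controls and $0$. For $\|u_0\|\le R$, a suitable $f\in\mathcal F$ makes the left side of (3.4) at most $2\kappa C_0V(u_0)$. This proves (3.4). Let $E_0$ be the span of the finitely many vectors $e$ that occur in $\mathcal F$.

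**Step 4: a Gaussian change of variables.** Suppose $E_0\subset\operatorname{Ran}Q$. Fix $u_0$, a unit vector $\xi$, and $f\in\mathcal F$ satisfying (3.4). We can write

$$f=\sum_{j=1}^nG_j(Z)\,Qk_j,\qquad Z=(W(k_1),\dots,W(k_n)),$$

with $k_1,\dots,k_n$ orthonormal in $L^2(0,T;\ell^2)$ and $G\in C_b^1(\mathbb R^n;\mathbb R^n)$. The process $z^\perp=z-\sum_jZ_j\,\mathcal I(Qk_j)$ is independent of $Z$, because the two are jointly Gaussian and uncorrelated.

Put $u^\varepsilon=\Phi(u_0+\varepsilon\xi,z+\varepsilon\mathcal If)$, and first let $\varphi$ be bounded and Lipschitz. For small $\varepsilon>0$, the map $x\mapsto x+\varepsilon G(x)$ is a diffeomorphism of $\mathbb R^n$. Changing variables with $z^\perp$ fixed gives

$$P_T\varphi(u_0+\varepsilon\xi)=\mathbb E[\varphi(u^\varepsilon(T))\Lambda_\varepsilon],\qquad\Lambda_\varepsilon=\det\big(\mathrm{Id}+\varepsilon DG(Z)\big)\,e^{-\varepsilon G(Z)\cdot Z-\varepsilon^2|G(Z)|^2/2}.$$

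For small $\varepsilon$ we have $|\Lambda_\varepsilon-1|\le C\varepsilon e^{|Z|}$, where $C$ depends only on $f$ and $Q$. Moreover,

$$\varepsilon^{-1}(u^\varepsilon-u)=J\big(\tfrac12(u+u^\varepsilon);\xi,f\big)\longrightarrow J(u;\xi,f)$$

pathwise, and by (2.6) the left side is bounded in $\mathcal X$ by $C\Gamma_T$. The reverse Fatou lemma yields

$$\limsup_{\varepsilon\downarrow0}\frac{|P_T\varphi(u_0+\varepsilon\xi)-P_T\varphi(u_0)|}\varepsilon\le C\,\mathbb E\big[|\varphi(u(T))|e^{|Z|}\big]+[\varphi]\,\mathbb E\big[V(u(T))\|J(u;\xi,f)(T)\|\big].$$

By (2.8) and (3.4), this is at most $(C_1\|\varphi\|_V+\frac12[\varphi])V(u_0)$. The constant $C_1$ is independent of $u_0$ and $\xi$ because $\mathcal F$ is finite. Now (2.10) gives the first inequality in (3.3). The same argument with $f=0$, using the second bound in (2.8), gives the second.

For general $\varphi$ with $[\varphi]<\infty$, compose $\varphi$ with the radial retraction onto $B_n$. The result is bounded and Lipschitz, and neither $[\varphi]$ nor $\|\varphi\|_V$ increases. Let $n\to\infty$. ∎

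## 4. From the gradient inequality to mixing

The second condition we need is deterministic.

> **(S)** There are $\zeta\in\operatorname{Ran}Q$, $c>0$, and a solution $u_*$ of $u_t+Au+uu_x=h+\zeta$, bounded in $H$ on $[0,\infty)$, such that every solution $u$ of this equation satisfies $\|u(t)-u_*(t)\|\le e^{-ct}\|u(0)-u_*(0)\|$.

**Proposition 5.** *If (S) holds and (3.3) holds with $T\ge a^{-1}\ln4$, then all conclusions of Theorem 1 hold.*

*Proof.* **Step 1: the spectral gap.** Following [8], for $0<\nu\le1$ put

$$|\varphi|_\nu=\sup_{u,u'}\frac{|\varphi(u)-\varphi(u')|}{2+\nu V(u)+\nu V(u')}.$$

We have $\|\varphi-\varphi(0)\|_V\le4|\varphi|_\nu$ and $\|P_t\varphi\|_V\le C_0\|\varphi\|_V$. Iterating (3.3) for $\varphi-\varphi(0)$ gives

$$[P_{kT}\varphi]\le\tfrac12[\varphi]+8C_0C_1|\varphi|_\nu\qquad(k\ge1). \tag{4.1}$$

Set $\delta=1/(32C_0C_1)$. By (2.8), there is $M\ge2$ such that

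$$P_tV\le C_0V^{1/4}\le V/4+M/8\qquad(t\ge T).$$

Let $R_*=\sup_t\|u_*(t)\|$, and choose $\varepsilon\in(0,1)$ with $2\varepsilon e^{\eta(R_*+1)^2}\le\delta$. By (S), there is $\tau=kT$ with $k\ge1$ such that

$$\|\Phi(u_0,\mathcal I\zeta)(\tau)-u_*(\tau)\|<\varepsilon/2\qquad\text{whenever }V(u_0)\le M.$$

The path $\mathcal I\zeta$ lies in the Cameron–Martin space of $z$, and hence in the support of its law on $C([0,\tau];H)$. Let $B$ be the ball of radius $\varepsilon$ about $u_*(\tau)$. Since $\Phi$ is Lipschitz on bounded sets, there is $p_0\in(0,1]$ with

$$P_\tau(u_0,B)\ge p_0\qquad\text{whenever }V(u_0)\le M.$$

Put $\nu=p_0^2/M$ and $\mathcal N(\varphi)=\max(\delta[\varphi],|\varphi|_\nu)$. By (2.9), $\mathcal N$ is equivalent to $[\,\cdot\,]$. Suppose $\mathcal N(\varphi)\le1$. Then (4.1) gives $\delta[P_\tau\varphi]\le3/4$. To bound $|P_\tau\varphi|_\nu$, put $S=V(u)+V(u')$.

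If $S\ge M$, then

$$|P_\tau\varphi(u)-P_\tau\varphi(u')|\le2+\nu S/2\le\frac{2+\nu M/2}{2+\nu M}\,(2+\nu S).$$

If $S<M$, run independent solutions from $u$ and $u'$. With probability at least $p_0^2$ both end in $B$, where the oscillation of $\varphi$ is at most one. Hence

$$|P_\tau\varphi(u)-P_\tau\varphi(u')|\le2-p_0^2+\nu M/2=2-p_0^2/2.$$

Thus $P_\tau$ is a strict contraction for $\mathcal N$. With the second bound in (3.3), this proves (1.5). We may assume $\gamma\le a/2$.

**Step 2: the stationary measure.** By (1.5) and (2.9),

$$|P_t\varphi(u)-P_t\varphi(u')|\le Ce^{-\gamma t}[\varphi]\,(V(u)+V(u')). \tag{4.2}$$

Integrating in $u'$ against $P_s(u,\cdot)$ shows that $P_t(u,\cdot)$ is Cauchy in the complete metric $\|\cdot\|^*_{L(H)}$. Its limit $\mu$ is independent of $u$, is stationary by the Feller property, and satisfies $\int V\,d\mu\le C_0$. It is the only stationary measure, since $P_t\varphi\to\int\varphi\,d\mu$ pointwise for bounded Lipschitz $\varphi$. Integrating (4.2) against $\mu$ gives

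$$\Big|P_t\varphi(u)-\int\varphi\,d\mu\Big|\le Ce^{-\gamma t}[\varphi]V(u). \tag{4.3}$$

**Step 3: convergence in $H^2$.** By (2.2), (2.5) and (2.7), $u(t)\in H^2$ almost surely for each $t>0$. Hence $\mu(H^2)=1$.

Let $r$ be the difference of the solutions from $u_0+\xi$ and $u_0$ with the same noise, where $\|\xi\|\le1$. By (2.2), (2.6) and (2.8),

$$\mathbb E\|r(1)\|_{H^2}\le C\|\xi\|+C\int_0^1(1-s)^{-7/8}\,\mathbb E\big[(\|u\|+\|r\|)\|r\|\big]ds\le C\|\xi\|V(u_0).$$

So $[P_1\varphi]\le C\|\varphi\|_{L(H^2)}$. Applying (4.3) to $P_1\varphi$ gives

$$\|P_t(u_0,\cdot)-\mu\|^*_{L(H^2)}\le Ce^{-\gamma t}V(u_0)\qquad(t\ge1).$$

Put $s=\frac2a\ln(1+\|u_0\|)$. Then $P_sV(u_0)\le C_0e^\eta$ by (2.8). By the Markov property, the distance above is at most $Ce^{-\gamma(t-s)}$ for $t\ge s+1$. The same bound holds for $0<t<s+1$, because the distance never exceeds $2$. Since $e^{\gamma s}\le1+\|u_0\|$, (1.4) follows. ∎

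## 5. Observability from one profile

**Proposition 6.** *If $g\in\operatorname{Ran}Q$ is admissible, then $(Q,\mathbb Rg)$ satisfies (O).*

Define $g_0=g$ and $g_{k+1}=(gg_k)'$. We show in turn that an adjoint solution orthogonal to $g$ is orthogonal to every $g_k$, that it vanishes on $I$, and that it vanishes everywhere.

We first record the regularity of a solution $p\in\mathcal Y$ of (2.3), for any $u\in\mathcal X$. For every $T'<T$,

$$p\in L^\infty(0,T';H^{7/2})\cap C^{5/8}([0,T'];H^1). \tag{5.1}$$

Indeed, $up_x\in L^2(0,T;H)$ and $t^{-7/16}\in L^2(0,T)$. The backward Duhamel formula and (2.2) therefore show that $p$ is locally bounded in $H^{7/4}$ on $[0,T)$. Then $up_x$ is locally bounded in $H$, and a second application gives the bound in $H^{7/2}$. Consequently $p_t$ is locally bounded in $H^{-1/2}$, and interpolation gives the Hölder estimate.

### 5.1. Brackets

The use of quadratic variation for non-adapted adjoint solutions goes back to Mattingly and Pardoux [12].

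**Lemma 7.** *Let $g\in\operatorname{Ran}Q\cap\bigcap_kH^k$, and let $u$ solve (1.1). Almost surely, every solution of (2.3) with $(p(t),g)\equiv0$ satisfies $(p(t),g_k)\equiv0$ for all $k$.*

*Proof.* Let $t_j=jT2^{-n}$, and let $\Delta_j$ denote the increment over $[t_j,t_{j+1}]$. Almost surely, for every dyadic point $T'$ of $[0,T]$ and every $q\in C([0,T'];H)$,

$$\sum_{t_j<T'}\big(\Delta_j(QW),q(t_j)\big)^2\longrightarrow\int_0^{T'}\|Q^*q(t)\|_{\ell^2}^2\,dt. \tag{5.2}$$

To see this, first take $q$ in the countable family of dyadic step functions with values in a fixed countable dense subset of $H$. The sums have variance $O(2^{-n})$, so (5.2) follows from Borel–Cantelli. In the same way, $\sum_j\|\Delta_j(QW)\|^2$ is almost surely bounded in $n$. Uniform approximation then gives (5.2) for all continuous $q$ on one event of full probability.

Fix a path in this event for which $u-QW\in H^1(0,T;H^{-2})$. Suppose $(p(t),g_k)\equiv0$, and put $q=g_kp_x$. Differentiating in time gives

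$$(u(t),q(t))=(p(t),Ag_k)\qquad(t<T).$$

Let $T'<T$ be dyadic. By (5.1), on $[0,T']$ the function $q$ is bounded in $H^2$ and is $C^{5/8}$ with values in $H$. Hence

$$(\Delta_ju,q(t_j))=(\Delta_jp,Ag_k)-(u(t_{j+1}),\Delta_jq)=O(2^{-5n/8}).$$

The sum of the squares of these quantities is $O(2^{-n/4})$. Also,

$$\sum_{t_j<T'}\big(\Delta_j(u-QW),q(t_j)\big)^2\le C2^{-n}\|u-QW\|_{H^1(0,T;H^{-2})}^2.$$

So the left side of (5.2) tends to zero, and $Q^*q(t)=0$ for all $t<T$. Since $g\in\operatorname{Ran}Q$,

$$0=(g,q(t))=-(p(t),g_{k+1}).$$

This extends to $t=T$ by continuity, and the lemma follows by induction. ∎

### 5.2. The brackets are complete on $I$

**Lemma 8.** *Let $g$ be admissible. If $p\in H^1$ is orthogonal to every $g_k$, then $p=0$ on $I$.*

*Proof.* The function $g$ is bounded and Lipschitz, and it vanishes at the finite endpoints of $I$. Hence $Y:I\to\mathbb R$ is a diffeomorphism, and $|Y(x)|\ge|x-x_0|/\|g\|_\infty$. Its inverse $X$ solves $X'=g(X)$. Put

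$$G=(g\circ X)^2=(X')^2,\qquad\bar p=p\circ X.$$

The function $\bar p$ is bounded and has a limit at $+\infty$. Since $\partial_y=g\,\partial_x$, induction gives $(gg_k)\circ X=G^{(k)}$. Therefore

$$\int\bar p\,G^{(k)}\,dy=(p,g_k)=0\qquad(k\ge0). \tag{5.3}$$

Fix $y$ and put $x=X(y)$. By the existence theorem for holomorphic differential equations, $X$ extends to the disc of radius $r(x)/(Cg(x))$ about $y$, with $|X'|\le Cg(x)$ there. This radius is at least $C^{-2}(1+|y|)$. On a smaller disc of radius $c(1+|y|)$, we thus have $|G'|\le C'G(y)/(1+|y|)$. This majorant is integrable, because by Cauchy–Schwarz

$$\int\frac{G(y)}{1+|y|}\,dy=\int_I\frac{g(x)}{1+|Y(x)|}\,dx<\infty.$$

Cauchy's estimates now give, with a new constant $C$,

$$\|\partial_y^kG'\|_{L^1}+\|\partial_y^k(y^kG')\|_{L^1}\le C^{k+1}k!\qquad(k\ge0). \tag{5.4}$$

By the first bound, $m(s)=\int\bar p(y)G'(y-s)\,dy$ is real analytic. By (5.3), all its derivatives vanish at $0$, so $m\equiv0$.

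By the second bound, $|\omega^k\partial_\omega^k\widehat{G'}(\omega)|\le C^{k+1}k!$, so $\widehat{G'}$ is real analytic away from $0$. Since $G'$ is real and nonzero, $\widehat{G'}$ does not vanish identically on either half-line. Thus the set $\Sigma=\{0\}\cup\{\widehat{G'}=0\}$ is closed and symmetric, and its nonzero points are isolated.

If $\hat\psi\in C_c^\infty(\mathbb R\setminus\Sigma)$, then $\psi=G'*\psi_1$ for a Schwartz function $\psi_1$, and $\int\bar p\,\psi=\int m\,\psi_1=0$. So the Fourier transform of $\bar p$ is supported in $\Sigma$.

Suppose its support contains a point $\omega_0\ne0$. Near $\omega_0$ it is a nonzero finite combination of derivatives of $\delta_{\omega_0}$. Hence $\bar p*\psi=e^{i\omega_0y}$ for some Schwartz function $\psi$. This is impossible, since $\bar p*\psi$ has a limit at $+\infty$.

The support is therefore contained in $\{0\}$, so $\bar p$ is a bounded polynomial, that is, a constant. The constant is zero because $(p,g)=0$. ∎

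We now check the examples of §1.2, taking $x_0=0$.

- For $g=\langle x\rangle^{-\alpha}$, take $r=\langle x\rangle/2$. On the disc, $|z\pm i|\ge\langle x\rangle/2$. Also $|Y(x)|\le\langle x\rangle^{1+\alpha}$.
- For $g=e^{-x^2}$, take $r=1/(1+|x|)$. On the disc, $|z^2-x^2|\le3$. By l'Hôpital's rule, $g|Y|\sim1/(2|x|)$ at infinity.
- For the bump, put $d=1-x^2$ and $r=d^2/6$. On the disc, $|z^2-x^2|\le d^2/2$, so $|(1-z^2)^{-1}-d^{-1}|\le1$. By l'Hôpital's rule, $g|Y|\sim d^2/2$ as $|x|\to1$.

### 5.3. Unique continuation

Results of the following type are classical; see [16]. Our coefficient is only in $\mathcal X$, so we give a proof. It uses Treves' quadratic weights [17].

**Lemma 9.** *Let $u\in\mathcal X$. If a solution $p\in\mathcal Y$ of (2.3) vanishes on $(0,T)\times I$ for a nonempty open interval $I$, then $p=0$.*

*Proof.* Fix $L>0$. For $\lambda\ge1$, put $\phi(x)=\frac\lambda2(x-L-1)^2$ and $\|w\|_\lambda=\|e^\phi w\|_{L^2(\mathbb R^2)}$. For $f\in C_c^\infty(\mathbb R)$, $v=e^\phi f$ and $\sigma=\sigma_1+i\sigma_2\in\mathbb C$, integration by parts gives

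$$\|e^\phi(\partial_x-\sigma)f\|^2=\|v'-i\sigma_2v\|^2+\|(\phi'+\sigma_1)v\|^2+\lambda\|v\|^2. \tag{5.5}$$

If $\sigma^4=i\tau$, then $\partial_x^4-i\tau=(\partial_x^2-\sigma^2)(\partial_x^2+\sigma^2)$, and each factor is a product of two first-order factors. Using (5.5) twice gives

$$\lambda\|e^\phi(\partial_x^2\pm\sigma^2)f\|\le\|e^\phi(\partial_x^4-i\tau)f\|.$$

Average over the two signs and use Plancherel's theorem in time. Together with (5.5) for $\sigma=0$, this gives, for $w\in C_c^\infty(\mathbb R^2)$,

$$\|w\|_\lambda\le\|w_x\|_\lambda\le\|e^\phi w_x\|_{L^2_tH^1_x}\le\|w_{xx}\|_\lambda\le\lambda^{-1}\|w_t-w_{xxxx}\|_\lambda. \tag{5.6}$$

By mollification, (5.6) holds for compactly supported $w\in L^2_tH^2_x$ with $w_t-w_{xxxx}\in L^2$.

After a translation, $0\in I$. Then $p^+=p\mathbf 1_{x>0}$ also solves (2.3) and satisfies (5.1). Fix $[t_1,t_2]\subset(0,T)$. Choose a smooth $\ell\ge0$ on $[0,T]$ that vanishes on $[t_1,t_2]$ and equals $L+2$ near $0$ and $T$. Choose a smooth $\chi$ with $\chi=1$ for $x\le L$ and $\chi=0$ for $x\ge L+1$. Then

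$$w(t,x)=\chi(x)\,p^+(t,x-\ell(t))$$

has compact support in $(0,T)\times\mathbb R$. With $\tilde u(t,x)=u(t,x-\ell(t))$, it solves

$$w_t-w_{xxxx}=aw-(\tilde u+\ell')w_x+F.$$

Here $F$ collects the terms containing derivatives of $\chi$. It is supported in $L\le x\le L+1$, and it lies in $L^2$ by (5.1).

We have $\|\tilde uw_x\|_\lambda\le\|u\|_{\mathcal X}\|e^\phi w_x\|_{L^2_tL^\infty_x}$. So (5.6) gives

$$(\lambda-C)\|w_{xx}\|_\lambda\le e^{\lambda/2}\|F\|_{L^2},$$

with $C$ independent of $\lambda$. Since $\phi\ge\lambda/2$ for $x\le L$, it follows that $\|w\mathbf 1_{x\le L}\|_{L^2}\le\|F\|_{L^2}/(\lambda-C)$ for $\lambda>C$.

Letting $\lambda\to\infty$ shows that $p=0$ on $[t_1,t_2]\times[0,L]$. As $t_1,t_2,L$ are arbitrary, $p=0$ for $x>0$. Reflection, which replaces $u(t,x)$ by $-u(t,-x)$, handles $x<0$. ∎

Proposition 6 follows by applying Lemma 7, then Lemma 8 to $p(t)$ for each $t<T$, and then Lemma 9.

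## 6. Stabilization

**Lemma 10.** *If $\operatorname{dist}(h,\operatorname{Ran}Q)<a^{13/8}$, then (S) holds.*

*Proof.* Choose $\zeta\in\operatorname{Ran}Q$ with $\|h+\zeta\|<a^{13/8}$, and let $u_*(0)=0$. The energy identity gives $\|u_*(t)\|\le\|h+\zeta\|/a$. Now (2.6) gives (S) with $c=a-(\|h+\zeta\|/a)^{8/5}>0$. ∎

For general $h$ we use the identity $\int(\bar ur)_xr=\frac12\int\bar u_xr^2$. It shows that a background flow $\bar u$ changes the damping from $a$ to $a+\frac12\bar u_x$. A large positive force creates a flow that makes this damping very large on any given bounded region and keeps it at least $a/2$ everywhere.

We first construct this flow without the fourth-order term. Fix $\alpha\in(\frac12,1)$ and $g=\langle x\rangle^{-\alpha}$. In the rest of this section, constants are independent of the parameter $L\ge1$.

**Lemma 11.** *There is a smooth positive $v\in H^2$ with $av+vv'=L^{1+\alpha}g$ such that:*

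1. *$a+v'\ge cL^\alpha g$ on $\mathbb R$;*
2. *$\|v''\|_{L^2(|x|\ge L)}\le CL^{-1/2}$;*
3. *$v\ge cL$ and $|v^{(k)}|\le C_kL\langle x\rangle^{-k}$ for $|x|\le2L$ and $k\ge0$.*

*Proof.* Put $v(x)=LU(x/L)$, $\sigma(s)=(L^{-2}+s^2)^{1/2}$ and $F=\sigma^{-\alpha}$. The equation becomes

$$U'=F/U-a. \tag{6.1}$$

We have $|F^{(k)}|\le C_k\sigma^{-\alpha-k}$, and $F\asymp|s|^{-\alpha}$ for $|s|\ge1$.

For large $n$, solve (6.1) on $[-n,\infty)$ with $U(-n)=F(-n)/a$. The solution stays positive because $U'>0$ when $U<F/a$. When $U\ge1$, we have $U'\le F-a$. Since $\alpha<1$,

$$U\le\max(1,1/a)+\int(|s|^{-\alpha}-a)_+\,ds=:C_*<\infty.$$

In particular the solution is global. All the following bounds are uniform in $n$ and $L$.

The function $D=U-F/a$ solves

$$D'+(a/U)D=-F'/a.$$

We claim that, for $\theta\in\{0,\alpha\}$ and in the region $|s|\ge1$,

$$U\le C|s|^{-\theta}\quad\text{implies}\quad|D|\le C'|s|^{-1-\alpha-\theta}. \tag{6.2}$$

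Put $B=M|s|^{-1-\alpha-\theta}$ and $S=\max(1,6C_*/a)$. On $[-n,-1]$ we have $B'\ge0$. On $[S,\infty)$ we have $|B'|\le3B/s\le aB/(2U)$. For large $M$, on both intervals,

$$B'+(a/U)B\ge aB/(2U)\ge|F'|/a.$$

Also $D(-n)=0$, and $|D|\le B$ on $[1,S]$ for large $M$. Comparison proves (6.2).

Using (6.2) with $\theta=0$ gives $U\le C|s|^{-\alpha}$ for $|s|\ge1$. Using it with $\theta=\alpha$ then gives

$$|D|\le C|s|^{-1-2\alpha}\qquad(|s|\ge1).$$

In particular, $U\ge F/(2a)$ for $|s|\ge S'$, where $S'$ is fixed. On $[-S',S']$, equation (6.1) gives $U\ge\min(U(-S'),F(S')/a)\ge c$. Hence $U\asymp(1+|s|)^{-\alpha}$. Letting $n\to\infty$ along a subsequence, we obtain a solution on $\mathbb R$ with the same bounds.

For $|s|\ge1$,

$$U'=-aD/U=O(|s|^{-1-\alpha}),\qquad U''=\frac{F'-U'(a+U')}U=O(|s|^{-1}).$$

Since $\alpha>1/2$, this gives $v\in H^2$, and rescaling gives (2). Property (1) follows from $a+U'=F/U\ge F/C_*$.

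For $|s|\le2$, we have $U\asymp1$, $\sigma\le\sqrt5$ and $|F^{(k)}|\le C_k\sigma^{-1-k}$. Differentiating (6.1) gives $|U^{(k)}|\le C_k\sigma^{-k}$ by induction. Since $L\sigma(x/L)=\langle x\rangle$, this is (3). ∎

**Proposition 12.** *If $g=\langle x\rangle^{-\alpha}\in\operatorname{Ran}Q$, then (S) holds for every $a>0$ and $h\in H$, with $\zeta=L^{1+\alpha}g$ and $L$ sufficiently large.*

*Proof.* Take a smooth $\chi:\mathbb R\to[0,1]$ that equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. Put

$$\chi_L(x)=\chi(x/L),\qquad v_1=-\frac{(\chi_Lv'')'}v,\qquad\bar u=v+v_1\in H^2.$$

Lemma 11(3) gives $|v_1^{(k)}|\le C_k\langle x\rangle^{-3-k}$. Since $(vv_1)'=-(\chi_Lv'')''$,

$$h+\zeta-A\bar u-\bar u\bar u'=f_0+f_2'',\qquad f_0=h-Av_1-v_1v_1',\qquad f_2=-(1-\chi_L)v''.$$

Here $|f_0|\le|h|+C\langle x\rangle^{-3}$, and $\|f_2\|\le CL^{-1/2}$ by Lemma 11(2). Lemma 11(1) and the bound $|v_1'|\le Cg$ give, for large $L$,

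$$m:=a+\tfrac12\bar u'=\tfrac a2+\tfrac12(a+v')+\tfrac12v_1'\ge\tfrac a2+cL^\alpha g.$$

By dominated convergence,

$$\varepsilon_L:=\int\frac{f_0^2}m\,dx+\|f_2\|^2\longrightarrow0\qquad(L\to\infty).$$

Let $u_*$ solve the equation in (S) with $u_*(0)=\bar u$, and put $w=u_*-\bar u$. Then

$$\frac12\frac d{dt}\|w\|^2+\int mw^2+\|w_{xx}\|^2=(f_0,w)+(f_2,w_{xx})\le\frac12\Big(\varepsilon_L+\int mw^2+\|w_{xx}\|^2\Big).$$

Hence $\|w(t)\|^2\le2\varepsilon_L/a$ for all $t$, and $u_*$ is bounded. Fix $L$ so large that $\sup_t\|w(t)\|^{8/5}\le a/4$.

For any other solution $u$, the difference $r=u-u_*$ satisfies, by (2.1),

$$\frac12\frac d{dt}\|r\|^2+\int mr^2+\|r_{xx}\|^2=\int wrr_x\le\frac a4\|r\|^2+\frac12\|r_{xx}\|^2.$$

Since $m\ge a/2$, we obtain $\|r(t)\|\le e^{-at/4}\|r(0)\|$. ∎

## 7. Proof of Theorem 1

By Proposition 5, it suffices to verify (3.3) and (S).

**Case (A).** Let $\mathcal K$ be the set of operators with $q_j=b_je_j$ and $b\in\mathcal B$. It is isometric to $\mathcal B$, hence compact. The space $E=\operatorname{span}\{e_j:j\ge1\}$ is dense, so (O) holds. Let $E_0$ be given by Proposition 4, and choose $N$ such that

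$$E_0\subset\operatorname{span}\{e_1,\dots,e_N\},\qquad\sum_{j>N}(h,e_j)^2<a^{13/4}.$$

This choice depends only on $a$, $h$, $(e_j)$ and $\mathcal B$. If $b_1,\dots,b_N\ne0$, then $e_1,\dots,e_N\in\operatorname{Ran}Q$. Proposition 4 gives (3.3), and Lemma 10 gives (S).

**Cases (B) and (C).** In both cases $\operatorname{Ran}Q$ contains an admissible profile $g$. Take $\mathcal K=\{Q\}$ and $E=\mathbb Rg$. Propositions 6 and 4 give (3.3). Condition (S) follows from Proposition 12 in case (B) and from Lemma 10 in case (C). ∎
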